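\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Up}{\mathcal U_p'}
\newcommand{\fm}{\mathfrak m}
\newcommand{\HH}{\mathbf H}
\newcommand{\eo}{e'_{\mathrm{ord}}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\rhom}{\overline\rho_{\mathfrak m}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
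\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}

\title{A short proof of the control theorem for Hilbert modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sheth's exact control theorem for the ordinary \'etale cohomology of Hilbert modular varieties, localized at a maximal ideal with non-solvable residual image. The original proof combines a derived control theorem, modelled on work of Loeffler--Rockwood--Zerbes, with the torsion vanishing theorem of Caraiani--Tamiozzo. We assume neither. Vanishing follows from the weak Lefschetz theorem and the identity $\cT_v^2=(\ell+1)^2\cS_v$ on supersingular loci at an auxiliary split prime $\ell$. Control is then proved at finite level, with finite coefficients.
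\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be an odd prime. Ohta \cite{Oht99} showed that the anti-ordinary part of the inverse limit of the groups $H^1_{\et}(Y_1(Np^r)_{\Qbar},\ZZ_p)$ is finite and free over the Iwasawa algebra, and that it specializes to the anti-ordinary cohomology in every weight and at every layer of the tower. Sheth \cite{She} proved the analogue for Hilbert modular varieties. The purpose of this paper is to give a simpler proof of Sheth's theorem.

\subsection{Main results}\label{main}
Let $F$ be a totally real field of degree $g$, let $G=\Res_{F/\QQ}\GL_2$, and put $R=\cO_F\otimes\ZZ_p$. Let $E/\QQ_p$ be a finite extension splitting $F$, with ring of integers $\cO$ and residue field $k$. Put
\[
\Gamma_0=R^\times,\qquad \Gamma_n=1+p^nR\quad(n\ge1),\qquad \Lambda_n=\cO[[\Gamma_n]],\qquad\Lambda=\Lambda_0 .
\]
Fix an ideal $\mathfrak N$ prime to $p$, and let $U^{(p)}\subseteq\GL_2(\widehat\cO_F^{(p)})$ consist of the matrices with bottom row $(0,1)$ modulo $\mathfrak N$. For $n\geq 0$ and $r\ge\max(n,1)$, set
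\[
K_{n,r}=U^{(p)}\times\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\GL_2(R): c\in p^rR,\ a/d\in\Gamma_n\right\}.
\]
The level groups of \cite{She} are $U_0=K_{0,1}$ and $U_n=K_{n,n}$ for $n\ge1$. The corresponding Hilbert modular varieties give a $\Lambda$-module
\[
H^g_{\mathrm{Iw}}(Y_G(U_\infty)_{\Qbar},\cO)=\varprojlim_r H^g_{\et}(Y_G(U_r)_{\Qbar},\cO),
\]
the limit being taken under pushforward. Let $\eo$ be the anti-ordinary projector and $\TT$ the spherical Hecke algebra away from $\mathfrak Np$. Let $\fm\subset\TT$ be a maximal ideal in the support of the mod $p$ cohomology of some $Y_G(U_n)$. We assume throughout that \emph{its Galois representation $\rhom$ has non-solvable image}.

Let $\lambda$ be a dominant weight of $G$ that is trivial on the centre, and let $V_\lambda$ be the integral representation of highest weight $\lambda$ (Section \ref{hida}). We view $\lambda$ as a character of $R^\times$ through $u\mapsto\diag(u,1)$, and write $\cO[-\lambda]$ for $\cO$ with $R^\times$ acting by $\lambda^{-1}$.

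\begin{thm*}[Sheth; Theorem \ref{control}]
Let $M=\eo H^g_{\mathrm{Iw}}(Y_G(U_\infty)_{\Qbar},\cO)_\fm$.
\begin{enumerate}
\item[(a)] For every $n\ge1$, the $\Lambda_n$-module $M$ is free of finite rank.
\item[(b)] For every $n\ge1$, there is a Galois- and $\TT$-equivariant isomorphism
\[
M\otimes_{\Lambda_n}\cO[-\lambda]\cong\eo H^g_{\et}(Y_G(U_n)_{\Qbar},V_\lambda)_\fm .
\]
\item[(c)] Part (b) also holds for $n=0$.
\end{enumerate}
\end{thm*}

In \cite{She}, $p$ is unramified in $F$ and $\mathfrak N$ is subject to a smallness condition. Neither restriction is needed here.

The proof has two parts. In Section \ref{vanishing} we show that the localized cohomology lies in degree $g$. The point is that a supersingular $\ell$-divisible group of height two has only one subgroup of order $\ell$. As a result, for almost every prime $\ell$ that splits completely in $F$, the operator
\[
\prod_{v\mid\ell}\bigl(\cT_v^2-(\ell+1)^2\cS_v\bigr)
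\]
kills the cohomology of the non-ordinary locus modulo $\ell$. By weak Lefschetz it kills all cohomology below the middle degree. In Section \ref{proof} we deduce that the localized $H^g$ is an exact functor of the coefficients. Right exactness gives control, and left exactness gives freeness.

\subsection{Comparison with other work}
The proof in \cite{She}, and its extension to a larger weight space by Loeffler--Sheth \cite{LS}, follow Loeffler--Rockwood--Zerbes \cite{LRZ}. They use Borel--Serre chain complexes with values in modules of measures, together with a count of connected components, to build a Tor spectral sequence. The main theorem of Caraiani--Tamiozzo \cite{CT} makes it degenerate. Our argument needs none of these steps; on the other hand, it does not produce the spectral sequence, which is valid without localization. An earlier control theorem, under stronger hypotheses on $\rhom$, is due to Dimitrov \cite{Dim}.

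Theorem \ref{van} below is due to Caraiani--Tamiozzo. Their proof uses perfectoid Shimura varieties, the Hodge--Tate period map, and a Jacquet--Langlands correspondence for Igusa varieties. The later and more general vanishing theorems of \cite{Kos21,HL,YZ} use the geometrization of the local Langlands correspondence. Our proof uses only the classical geometry recalled in Section \ref{geometry}. A reader who grants \cite{CT}, as \cite{She} does, may skip Section \ref{vanishing}.

Several ideas are borrowed. Artin vanishing is applied to Newton strata in \cite{Boy,CT}, and Koshikawa \cite{Kos20,Kos21} works with the Hecke algebra at the auxiliary prime itself. The operator above is familiar from Ribet's level raising \cite{Rib}. Lemma \ref{prime} is a variant of the Chebotarev arguments in \cite{CT} and \cite[\S7.1]{ACC}. Lemma \ref{contraction} is Hida's contraction argument \cite{Hid}, and our specialization map is the moment map of \cite{LRZ,LS}. Passing from vanishing to projectivity is standard in the Taylor--Wiles method, and is done for completed homology in \cite{CT}. The step that we have not found in the literature is Proposition \ref{annihilator}.

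\section{Background on Hilbert modular varieties}

\subsection{Levels and coefficients}
For $K\subseteq\GL_2(\widehat\cO_F)$ open, $Y_G(K)$ denotes the canonical model over $\QQ$ of $G(\QQ)^+\backslash(\mathcal H^g\times G(\mathbb A_f))/K$, where $\mathcal H$ is the upper half plane. Let $K(N)$ be the principal congruence subgroup of level $N$. If $K$ has elliptic points, we regard $Y_G(K)$ as an orbifold, namely the quotient stack of $Y_G(K(N))$ by $K/K(N)(K\cap F^\times)$ for sufficiently divisible $N$. Lemma \ref{elliptic} shows that this does not affect the main theorem.

By a \emph{level} we mean an open subgroup $K=U^{(p)}K_p$ such that $K_p\subseteq\GL_2(R)$ contains the scalars $R^\times$. All levels have the same intersection with $F^\times$. Hence, for levels $L\subseteq K$, the map $Y_G(L)\to Y_G(K)$ is finite \'etale with fibre $K/L$. We write $\res$ and $\cores$ for pullback and pushforward along it. They satisfy Shapiro's lemma and the double coset formula, as in group cohomology.

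A \emph{$K$-module} will mean an $\cO$-module $A$ of finite cardinality with a continuous action of $K_p/R^\times$. It defines a local system on $Y_G(K)$, and we write
\[
H^i(K,A)=H^i_{\et}(Y_G(K)_{\Qbar},A),\qquad \cO_r=\cO/p^r.
\]
These cohomology groups are finite. The maps that we use between them come from morphisms of varieties and sheaves over $\QQ$, so they are Galois-equivariant.

\subsection{Hecke action}
Let $\Sigma$ be a finite set of primes of $F$ containing those dividing $\mathfrak Np$, and let $\TT=\ZZ[\cT_v,\cS_v^{\pm1}:v\notin\Sigma]$. This algebra commutes with changes of coefficients and with changes of level at $\Sigma$. As usual, for an inverse limit of finite $\TT$-modules, the subscript $\fm$ denotes the direct factor obtained by localizing each term.

The representation $\rhom:G_F\to\GL_2(\overline\FF_p)$ has characteristic polynomial $X^2-\cT_vX+\mathrm{Nm}(v)\cS_v$ modulo $\fm$ at $\mathrm{Frob}_v$ for almost all $v$. It is totally odd. Indeed, the $\cS_v$ act through a finite quotient of $\mathbb A_{F,f}^\times/F^\times$, so $v\mapsto\cS_v\bmod\fm$ is a totally even character.

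The following lemma is needed only when there are elliptic points of order divisible by $p$.

\begin{lem}\label{elliptic}
Let $K$ be a level, and let $q:Y_G(K)\to Y$ be the map to the coarse variety. Let $A$ be the local system given by a finite $p$-power torsion representation of $K$ that is trivial on $K\cap F^\times$ and outside $\Sigma$. Then $H^i_{\et}(Y_{\Qbar},q_*A)_\fm\cong H^i(K,A)_\fm$. In particular, $H^i(K,A)_\fm=0$ for $i>2g$.
\end{lem}

\begin{proof}
There is $v\notin\Sigma$ with $\mathrm{Nm}(v)\not\equiv1\bmod p$ and $\cT_v\notin\fm$. Otherwise, by comparing traces, $\rhom$ would be isomorphic to its twist by the non-trivial mod $p$ cyclotomic character. It would then be reducible over $F(\zeta_p)$ and have solvable image.

Let $I_v$ be the Iwahori subgroup at $v$, and let $K'\subset K$ be obtained by replacing $K_v$ with $I_v$. Stabilizers of points of $Y_G(K')$ embed in $I_v/\cO_{F_v}^\times$, so their orders are prime to $p$. The natural map from coarse to orbifold cohomology is therefore an isomorphism for $K'$. Since $\cT_v$ is a pullback to $Y_G(K')$ followed by a pushforward, it kills the kernel and cokernel of this map for $K$.
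\end{proof}

\subsection{The anti-ordinary projector}\label{hida}
Let $\eta=\diag(1,p)\in G(\QQ_p)$. For $K=K_{n,r}$, put
\[
K^+=K_{n,r+1},\qquad K^-=\eta^{-1}K^+\eta=\{\gamma\in K: b\in pR\},
\]
where $b$ is the upper right entry of $\gamma_p$. A \emph{$(K,\eta)$-module} is a $K$-module $A$ with an endomorphism $\eta_A$ such that $\gamma\circ\eta_A=\eta_A\circ(\eta^{-1}\gamma\eta)$ for $\gamma\in K^+$. Right translation by $\eta$, together with $\eta_A$, gives the second arrow in
\[
t:H^i(K,A)\xrightarrow{\ \res\ }H^i(K^-,A)\longrightarrow H^i(K^+,A).
\]
The Hecke operator of $K\eta K$ is $\Up=\cores\circ\, t$, and $\eo=\lim_j(\Up)^{j!}$. These commute with $\TT$ and with morphisms of $(K,\eta)$-modules. For constant coefficients we take $\eta_A=1$. In that case they also commute with the action of $u\in R^\times$ by pullback along right translation by $\diag(u,1)$, which defines the $\Lambda$-module structure.

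\begin{lem}\label{contraction}
Let $K=K_{n,r}$ and let $A$ be a $(K,\eta)$-module.
\begin{enumerate}
\item[(a)] For $n'\ge n$ and $r'\ge r$, the maps $t$ and $\Up$ commute with pushforward from $L=K_{n',r'}$ to $K$.
\item[(b)] The map $\cores:\eo H^i(K^+,A)\to\eo H^i(K,A)$ is an isomorphism.
\item[(c)] If $\eta_A$ is nilpotent, then $\eo H^i(K,A)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $L^-=L\cap K^-$. We also have $K=K^-L$, because right multiplication by $\left(\begin{smallmatrix}1&-b/a\\0&1\end{smallmatrix}\right)\in L$ clears the upper right entry. The double coset formula gives $\res^K_{K^-}\cores_L^K=\cores_{L^-}^{K^-}\res^L_{L^-}$, which proves (a).

Taking $L=K^+$, we see that $t\circ\cores=\Up$ at level $K^+$. As $\cores\circ\,t=\Up$ at level $K$, part (b) follows. Finally, (a) gives $(\Up)^j=\cores_{K_{n,r+j}}^K\circ\, t^j$, and $t^j=0$ if $\eta_A^j=0$.
\end{proof}

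The weight $\lambda$ has the form $\diag(a,d)\mapsto\prod_{\sigma:F\to E}\sigma(a/d)^{m_\sigma}$ with $m_\sigma\ge0$. We take $V_\lambda$ to be $\bigotimes_\sigma(\Sym^{2m_\sigma}\cO^2\otimes\det^{-m_\sigma})$, or any other lattice in the same representation that is stable under the group scheme $\prod_\sigma\GL_{2,\cO}$. Such a lattice is the direct sum of its weight spaces. Let $v_\lambda$ generate the highest one. The usual normalization of $\Up$ (see \cite[\S2.5]{LRZ}) takes $\eta_{V_\lambda}=\lambda(\eta)^{-1}\eta$. This fixes $v_\lambda$ and multiplies every other weight space by a positive power of $p$.

\section{Vanishing outside the middle degree}\label{vanishing}

In this section, $N$ is a multiple of $p$, the set $\Sigma$ contains the primes dividing $N$, and $Y=Y_G(K(N))_{\Qbar}$. Cohomology is \'etale, with coefficients in $\FF_p$ unless others are shown.

\subsection{Reduction at a split prime}\label{geometry}
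Let $\ell$ be a prime that splits completely in $F$ and lies below no prime of $\Sigma$. The variety $Y$ has a smooth model $\cY$ over the Witt vectors of $\overline\FF_\ell$. It is the quotient of a moduli scheme of polarized Hilbert--Blumenthal abelian varieties $\cA$ with level $N$ structure by a finite group, which acts freely by changing the polarization \cite[\S2.3]{TX}. Let $X$ be its special fibre.

For $v\mid\ell$, the $\ell$-divisible group $\cA[v^\infty]$ has dimension one and height two. Let $Z_v\subset X$ be the closed set where it is supersingular, so that $Z=\bigcup_{v\mid\ell}Z_v$ is the non-ordinary locus. We use three classical facts; \cite[\S\S2--3]{Dia} reviews the models and compactifications involved.

\begin{enumerate}
\item[(F1)] \emph{The maps $H^i(X)\leftarrow H^i(\cY)\to H^i(Y)$ are isomorphisms.}

The moduli scheme has a smooth proper compactification with relative normal crossings boundary \cite[\S5]{Rap}. This gives the assertion for it \cite[Th.\ finitude, Appendice]{Del}, and the assertion passes to the free quotient by Hochschild--Serre.

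\item[(F2)] \emph{There is an open immersion $j:X\to X^*$ into a projective scheme such that $Z$ is closed in $X^*$ and $X^*\setminus Z$ is affine of dimension $g$.}

Take the minimal compactification \cite{Cha}. A power of the Hasse invariant is a section of an ample line bundle, and it does not vanish at the cusps.

\item[(F3)] \emph{For $v\mid\ell$, the scheme $\pi:\cY_v\to\cY$ of finite flat subgroups $C\subset\cA[v]$ of order $\ell$ is finite and flat of degree $\ell+1$.}

By Serre--Tate theory, over an Artinian local ring with residue field $\overline\FF_\ell$ the group $\cA[v^\infty]$ is the $\ell$-divisible group of an elliptic curve. So this is the corresponding fact for modular curves \cite[Theorem 5.1.1]{KM}.
\end{enumerate}

Let $w$ be the Atkin--Lehner automorphism $(\cA,C)\mapsto(\cA/C,\cA[v]/C)$ of $\cY_v$, and let $s$ be the automorphism $\cA\mapsto\cA/\cA[v]$ of $\cY$. Then $\pi w^2=s\pi$. By (F3), there is a trace map $\pi_*\pi^*\mathcal F\to\mathcal F$ for every abelian sheaf $\mathcal F$. It is functorial in $\mathcal F$ and compatible with base change, and its composite with $\mathcal F\to\pi_*\pi^*\mathcal F$ is $\ell+1$ \cite[XVII, 6.2.3]{SGA}. Thus the formulas
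\begin{equation}\label{heckeops}
\cT_v=\pi_*w^*\pi^*,\qquad \cS_v=s^*,\qquad\theta_v=\cT_v^2-(\ell+1)^2\cS_v
\end{equation}
define compatible operators on the three groups in (F1).

On $H^i(Y)$, the first two are the usual Hecke operators or their Poincar\'e adjoints $\cS_v^{-1}\cT_v$ and $\cS_v^{-1}$, according to the convention for level structures. The choice is immaterial, since passing to adjoints multiplies $\theta_v$ by the unit $\cS_v^{-2}$.

\subsection{An explicit annihilator}

\begin{prop}\label{annihilator}
The operator $\Theta_\ell=\prod_{v\mid\ell}\theta_v$ kills $H^i(Y)$ for $i<g$, and $H^i_c(Y)$ for $i>g$.
\end{prop}

\begin{proof}
The second assertion is Poincar\'e dual to the first, so let $i<g$. By (F2), there is an exact sequence
\[
H^{2g-i}_Z(X)\longrightarrow H_c^{2g-i}(X)\longrightarrow H^{2g-i}(X^*\setminus Z,\,j_!\FF_p).
\]
The last term is zero, since a constructible sheaf on an affine variety of dimension $g$ has no cohomology above degree $g$ \cite[XIV, 3.2]{SGA}. As $X$ is smooth and $Z$ is proper, duality shows that
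\begin{equation}\label{lefschetz}
H^i(X)\longrightarrow H^i(Z)\quad\text{is injective.}
\end{equation}

Number the primes above $\ell$ as $v_1,\dots,v_g$, and stratify $Z$ by the sets $W_a=Z_{v_a}\setminus\bigcup_{b<a}Z_{v_b}$. These sets are defined by conditions invariant under $\cO_F$-linear isogeny. So, for every $v\mid\ell$, the formulas \eqref{heckeops} define operators on $H^i(Z)$ and on each $H^i_c(W_a)$, compatibly with \eqref{lefschetz} and with the excision sequences. Hence $H^i(Z)$ has a filtration with $g$ steps, stable under all the $\theta_v$, whose $a$-th graded piece is a subquotient of $H^i_c(W_a)$.

Now take $v=v_a$. At a geometric point of $W_a$, the group $\cA[v^\infty]$ is a one-dimensional formal group. Its only subgroup of order $\ell$ is the kernel of Frobenius. Therefore $\pi^{-1}(W_a)\to W_a$ is a finite universal homeomorphism, and $\pi^*:H^i_c(W_a)\to H^i_c(\pi^{-1}(W_a))$ is an isomorphism. Since $\pi_*\pi^*=\ell+1$, on $H^i_c(W_a)$ we have
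\[
\cT_v=(\ell+1)(\pi^*)^{-1}w^*\pi^*,\qquad
\cT_v^2=(\ell+1)^2(\pi^*)^{-1}(\pi w^2)^*=(\ell+1)^2\cS_v .
\]
Thus $\theta_{v_a}$ kills the $a$-th graded piece, and the product of the $\theta_v$ in a suitable order kills $H^i(Z)$. By \eqref{lefschetz} and (F1) it kills $H^i(Y)$, where the factors commute.
\end{proof}

\subsection{Choice of the auxiliary prime}

\begin{lem}\label{prime}
There is a prime $\ell$ as in Section \ref{geometry} with $\Theta_\ell\notin\fm$.
\end{lem}

\begin{proof}
By Dickson's classification \cite[Theorem 2.47(b)]{DDT}, the projective image $P$ of $\rhom$ is $A_5$, $\PSL_2(\FF_q)$ or $\PGL_2(\FF_q)$ with $q\ge5$. So $P'=[P,P]$ is non-abelian and simple, and the non-trivial normal subgroups of $P$ are $P$ and $P'$.

Let $F'$ be the Galois closure of $F$ over $\QQ$. It is totally real and $\rhom$ is odd, so the image of $G_{F'}$ in $P$ is a non-trivial normal subgroup. Hence the closed commutator subgroup $H$ of $G_{F'}$ maps onto $P'$. The group $H$ is normal in $G_\QQ$ and fixes $F'(\zeta_p)$.

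Let $H_1,\dots,H_m$ be the distinct $G_\QQ$-conjugates of the kernel of $H\to P'$. The quotients $H/H_a\cong P'$ are non-abelian and simple, so $H\to\prod_aH/H_a$ is onto by Goursat's lemma. Choose $\sigma\in H$ whose image in every $H/H_a$ has order two. Every $G_\QQ$-conjugate of $\sigma$ then has order two in $P$, and so has trace zero under $\rhom$.

Apply Chebotarev's theorem to $\sigma$, in a finite Galois extension of $\QQ$ containing $F'(\zeta_p)$ and the field cut out by $\rhom$. We obtain infinitely many primes $\ell\equiv1\bmod p$, completely split in $F$, with $\cT_v\in\fm$ for all $v\mid\ell$. For these primes $\theta_v\equiv-4\cS_v\not\equiv0\bmod\fm$.
\end{proof}

\begin{thm}[Caraiani--Tamiozzo]\label{van}
We have $H^i(Y,\FF_p)_\fm=0$ for $i\ne g$.
\end{thm}

\begin{proof}
Proposition \ref{annihilator} and Lemma \ref{prime} give $H^i(Y)_\fm=0$ for $i<g$ and $H^i_c(Y)_\fm=0$ for $i>g$. It remains to use the standard fact that the cohomology of the Borel--Serre boundary is Eisenstein: if $\fm$ is in the support of $H^*(Y)$ and $\rhom$ is absolutely irreducible, then $H^i_c(Y)_\fm\cong H^i(Y)_\fm$ for all $i$ (see, for example, \cite[Lemma 2.3.1(1)]{CT}).
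\end{proof}

\section{Proof of the control theorem}\label{proof}

\subsection{Exactness in the coefficients}

\begin{lem}\label{exact}
For every level $K$ and every $K$-module $A$, we have $H^i(K,A)_\fm=0$ for $i\neq g$.
\end{lem}

\begin{proof}
By d\'evissage we may assume that $pA=0$. Choose a multiple $N$ of $p$ such that $K(N)$ lies in $K$ and acts trivially on $A$. Add the primes dividing $N$ to $\Sigma$; this only strengthens the assertion. Let $\overline K$ be the Galois group of $Y_G(K(N))\to Y_G(K)$. We prove the assertion for all finite $\FF_p[\overline K]$-modules $A$.

For free modules it is Theorem \ref{van}, by Shapiro's lemma. Any $A$ is a submodule of a finite free module, with quotient $A'$ say, and a quotient of a finite free module, with kernel $A''$ say. Hence
\[
H^i(K,A)_\fm\cong H^{i-1}(K,A')_\fm\quad(i<g),\qquad
H^i(K,A)_\fm\cong H^{i+1}(K,A'')_\fm\quad(i>g).
\]
Iterating, we reach a negative degree or a degree above $2g$, where the group is zero (Lemma \ref{elliptic}).
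\end{proof}

It follows that, for $K=K_{n,r}$, the functor
\[
\HH(K,A)=\eo H^g(K,A)_\fm
\]
is exact on $(K,\eta)$-modules. Put $M_r=\HH(U_r,\cO_r)$ for $r\ge1$. By definition, $M$ is the inverse limit of the groups $\HH(U_r,\cO_{r'})$ over $r$ and $r'$, so $M=\varprojlim_rM_r$.

\subsection{Control at finite level}
Let $n\ge0$ and $r\ge\max(n,1)$. The homomorphism $a/d\bmod p^r$ identifies $K_{n,r}/U_r$ with $\Delta=\Gamma_n/\Gamma_r$. We regard a finite $\cO_r[\Delta]$-module $A$ as a $(K_{n,r},\eta)$-module with $\eta_A=1$. If $x\in M_r$ and $y$ is a $U_r$-invariant element of a module killed by $p^r$, we write $x\cdot y$ for the image of $x$ under the map of coefficients $1\mapsto y$.

\begin{prop}\label{finite}
The following hold.
\begin{enumerate}
\item[(a)] For every finite $\cO_r[\Delta]$-module $A$, the map $x\otimes y\mapsto\cores(x\cdot y)$ is an isomorphism from the coinvariants $(M_r\otimes_\cO A)_\Delta$ to $\HH(K_{n,r},A)$.
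\item[(b)] The module $M_r$ is flat over $\cO_r[\Delta]$.
\item[(c)] The map $x\otimes1\mapsto\cores_{U_r}^{U_n}(x\cdot v_\lambda)$ is an isomorphism
\[
M_r\otimes_{\Lambda_n}\cO[-\lambda]\xrightarrow{\ \sim\ }\HH(U_n,V_\lambda/p^r).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) The map is well defined because pushforward is invariant under $\Delta$ and commutes with $\Up$. For $A=\cO_r[\Delta]$ it is the isomorphism of Shapiro's lemma. Both sides are right exact in $A$, so the general case follows from a presentation of $A$ by finite free modules.

(b) By (a), the functor $A\mapsto(M_r\otimes_\cO A)_\Delta$ is exact on finite modules. Up to the involution $\delta\mapsto\delta^{-1}$ of $\Delta$, this is the functor $M_r\otimes_{\cO_r[\Delta]}-$.

(c) The $p$-component of $K_{n,r}$ is upper triangular modulo $p^r$. So it acts on the line $A=\cO_rv_\lambda\subseteq V_\lambda/p^r$ through the character $\lambda$ of $\Delta$. The endomorphism $\eta_{V_\lambda}$ is the identity on $A$ and is nilpotent on the quotient by $A$. The map in (c) is the composite
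\[
M_r\otimes_{\Lambda_n}\cO[-\lambda]=(M_r\otimes_\cO A)_\Delta
\longrightarrow\HH(K_{n,r},A)
\longrightarrow\HH(K_{n,r},V_\lambda/p^r)
\xrightarrow{\ \cores\ }\HH(U_n,V_\lambda/p^r).
\]
The three arrows are isomorphisms by (a), Lemma \ref{contraction}(c), and repeated use of Lemma \ref{contraction}(b), respectively.
\end{proof}

\subsection{Passage to the limit}

\begin{thm}\label{control}
For every $n\ge1$, the module $M$ is finite and free over $\Lambda_n$. For every $n\ge0$, there is an $\cO$-linear isomorphism
\[
M\otimes_{\Lambda_n}\cO[-\lambda]\cong\eo H^g_{\et}(Y_G(U_n)_{\Qbar},V_\lambda)_\fm
\]
that commutes with $\Gal(\Qbar/\QQ)$ and $\TT$.
\end{thm}

\begin{proof}
A finitely generated module $B$ over the noetherian ring $\Lambda_n$ is finitely presented, and inverse limits of finite groups are exact. Hence
\begin{equation}\label{limit}
M\otimes_{\Lambda_n}B=\varprojlim_r\,(M_r\otimes_{\Lambda_n}B).
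\end{equation}
The isomorphisms of Proposition \ref{finite}(c) are Galois- and $\TT$-equivariant by construction. They are compatible as $r$ varies: $v_\lambda\bmod p^r$ is $U_r$-invariant, so multiplication by it commutes with pushforward from $U_{r+1}$ to $U_r$. Their limit is the required isomorphism, by \eqref{limit} with $B=\cO[-\lambda]$.

Now let $r\ge n\ge1$. The group $\Gamma_n/\Gamma_r$ is a $p$-group, so $\cO_r[\Gamma_n/\Gamma_r]$ is local, and $M_r$ is free over it by Proposition \ref{finite}(b). Proposition \ref{finite}(a) and Lemma \ref{contraction}(b) give isomorphisms
\[
M_r\otimes_{\Lambda_n}k\cong\HH(K_{n,r},k)\cong\HH(U_n,k),
\]
compatible as $r$ varies. By \eqref{limit}, $M\otimes_{\Lambda_n}k$ therefore maps isomorphically onto each $M_r\otimes_{\Lambda_n}k$. Lift a basis of this finite-dimensional space to $x_1,\dots,x_d\in M$. By Nakayama's lemma, these elements map to a basis of each free module $M_r$. Thus $M\cong\varprojlim_r\cO_r[\Gamma_n/\Gamma_r]^d=\Lambda_n^d$.
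\end{proof}

We also recover the corollary stated in \cite{She}.

\begin{cor}
For $n\ge0$ and $i\ne g$, the group $H^i_{\et}(Y_G(U_n)_{\Qbar},V_\lambda)_\fm$ is zero.
\end{cor}

\begin{proof}
Apply Lemma \ref{exact} to $V_\lambda/p^r$ and take the limit over $r$.
\end{proof}

\end{document}
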